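\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newcommand{\crn}{{\rm cr}}
\title{An additive bound for adjacent crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independent crossing number $\crn_-(G)$ is the least number of crossings in a drawing of $G$ when crossings between adjacent edges are not counted. Tutte regarded such crossings as trivial, but it is a long-standing problem whether $\crn_-(G)$ equals the crossing number $\crn(G)$. We prove that $\crn(G)\le\crn_-(G)+p(G)/3$, where $p(G)$ is the number of paths with three edges in $G$. This holds for every multigraph and on every surface. Hence the two parameters differ by $O(n)$ for $n$-vertex graphs of bounded degree, and they are asymptotically equal for sparse expanders, for hypercubes, and for regular graphs of girth at least five and growing degree. In the plane, only paths formed by crossed edges need to be counted. The question of exact equality remains open.
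\end{abstract}

\section{Introduction}

Graphs in this note may have parallel edges, but no loops. Two edges are {\em adjacent} if they share an endpoint, and {\em independent} otherwise. In a {\em drawing} of a graph on a surface, the edges are simple arcs with no vertex in their interiors. Any two of them have finitely many common interior points, each of these is a proper crossing, and no crossing belongs to three edges. After applying a homeomorphism, we may take all edges to be polygonal.

The {\em crossing number} $\crn(G)$ is the least number of crossings in a drawing of $G$ in the plane. If we count only crossings between independent edges, the minimum is the {\em independent crossing number} $\crn_-(G)$. For drawings on a surface $S$ we write $\crn^S(G)$ and $\crn_-^S(G)$.

Many results on crossings assume that adjacent edges do not cross. The crossing lemma for multigraphs of Pach and T\'oth~\cite{PT18} is an example. In a drawing that attains $\crn(G)$ this assumption holds automatically, and Tutte~\cite{Tu70} took the view that adjacent crossings are ``trivial, and easily got rid of''. The precise form of this view is the following question; see~\cite{PT00,Sz04,Sch}.

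\medskip
\noindent{\bf Problem.} {\em Is $\crn_-(G)=\crn(G)$ for every graph $G$?}
\medskip

The Hanani--Tutte theorem gives a positive answer when $\crn_-(G)=0$. Schaefer and \v Stefankovi\v c~\cite{SS26} proved equality for complete graphs, building on OpenAI's proof of the Harary--Hill conjecture. For the odd crossing number, on the other hand, the analogous statement is false~\cite{FPSS12}. The published general upper bounds that we know of are superlinear in $\crn_-(G)$. For instance, a theorem of Pelsmajer, Schaefer and \v Stefankovi\v c~\cite{PSS10} implies $\crn(G)\le\binom{2\crn_-(G)}{2}$.

We do not settle the Problem. Our main result is a bound in which $\crn_-(G)$ has coefficient $1$ and the error is a local quantity. Let $p(G)$ be the number of paths in $G$ with three edges and four distinct vertices. If $G$ has $n$ vertices and maximum degree $\Delta$, then
\begin{equation}\label{paths}
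p(G)\le\sum_{uv\in E(G)}(d(u)-1)(d(v)-1)\le \frac{n\Delta^3}{2}.
\end{equation}

\medskip
\noindent{\bf Theorem 1.} {\em Let $G$ be a graph of maximum degree $\Delta$.

(i) For every surface $S$, we have $\ \crn^S(G)\le\crn_-^S(G)+\frac13p(G)$.

(ii) Suppose that $G$ is drawn in the plane with $k$ crossings between independent edges, and let $H$ be the subgraph formed by the edges taking part in these crossings. Then $\crn(G)\le k+\frac13p(H)$. In particular,}
$$\crn(G)\le\Bigl(1+\tfrac23(\Delta-1)^2\Bigr)\crn_-(G).$$

The {\em bisection width} $b(G)$ is the least number of edges between the two classes of a vertex partition in which each class has at least $n/3$ vertices.

\medskip
\noindent{\bf Corollary.} {\em Let $G$ range over a sequence of simple graphs with $n$ vertices and maximum degree $\Delta$. Then $\crn_-(G)=(1-o(1))\crn(G)$ in each of the following cases:

(a) $b(G)^2/(n\Delta^3)\to\infty$;

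(b) $G$ is $\Delta$-regular, its girth is at least $5$, and $\Delta\to\infty$.}
\medskip

Case (a) covers bounded-degree expanders, hypercubes and three-dimensional cubic grids.

The usual way to remove a crossing of two edges $uv$ and $uw$ is to exchange their parts between $u$ and the crossing. This can increase the number of independent crossings. The edge $uv$ may have been crossed many times, at no cost, by edges incident to $v$. After the exchange, these edges cross $uw$ and have to be paid for. We get around this by redrawing all neighbors of an edge at once. The argument does not depend on which pairs of edges may cross for free, so we present it in that generality.

\medskip
\noindent{\bf Definition.} Let $D$ be a drawing of $G$, and let $F$ be any set of unordered pairs of edges, called the {\em free} pairs. Two edges are {\em partners} if they form a free pair. We denote by

$c(D,F)$ the number of crossings in $D$ between edges that are not partners,

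$i(F)$ the number of free pairs that consist of independent edges,

$t(F)$ the number of triples of edges that contain exactly two free pairs.

\medskip
\noindent{\bf Theorem 2.} {\em For every drawing $D$ of $G$ on a surface $S$ and every set $F$ of pairs of edges,}
$$\crn^S(G)\le c(D,F)+i(F)+\tfrac13t(F).$$

The second part of Theorem 1 also needs a redrawing result that is specific to the plane.

\medskip
\noindent{\bf Theorem 3.} {\em For every drawing $D$ of $G$ in the plane, there is a drawing $D'$ of $G$ in the plane with the following properties.

(i) No two edges cross more often in $D'$ than in $D$.

(ii) An edge that crosses only adjacent edges in $D$ has no crossings in $D'$.}
\medskip

Theorem 3 resembles the lemmas on removing even crossings in~\cite{PT00b,PSS07,PSS10}. Those control only the parity of the number of crossings of a pair, while here the number itself does not increase. In particular, a graph that can be drawn in the plane with adjacent crossings only is planar. Fulek, Pelsmajer and Schaefer~\cite[Section 7]{FPS} pointed out that no proof of this fact simpler than the Hanani--Tutte theorem was known. The proof in Section 2 makes no use of parity.

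The idea behind Theorem 2 is as follows. Choose an edge $e$, and let each partner of $e$ run along $e$ from the first point where it meets $e$ to the last one. For a given $e$ this can be very expensive. However, whatever a partner $f$ pays for running along $e$ is saved when $f$ is chosen and $e$ runs along $f$. Summed over all choices, these terms cancel, so some choice is cheap. We then stop treating the pairs that contain $e$ as free, and repeat.

Rerouting one edge along another is a standard operation. We have not seen it combined with this averaging. The proof of Theorem 3 works in an infinite cyclic cover, a device used to remove intersections of Seifert surfaces, for example in~\cite{Ka92}.

\medskip
\noindent{\bf Remarks.} {\bf 1.} In the plane, both $\crn$ and $\crn_-$ are additive under disjoint unions. Therefore Theorem 1 leaves only two possibilities for each fixed $\Delta$. Either the Problem has a positive answer for all graphs of maximum degree at most $\Delta$, or the largest value of $\crn(G)-\crn_-(G)$ among such graphs with $n$ vertices is $\Theta(n)$. We do not know which holds in general. Theorem 1 also gives no asymptotic equality for dense graphs, where $p(G)$ and $\crn(G)$ have the same order.

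{\bf 2.} Suppose that every edge has at most $s$ partners. Then $t(F)\le(s-1)|F|$, and Theorem 2 gives
$$\crn^S(G)\le c(D,F)+\frac{s+2}{3}|F|.$$
Taking for $F$ the set of crossing pairs, we get a bound in terms of the number of such pairs that does not depend on the surface. Alternatively, let $F$ consist of all pairs at distance at most $j$ in the line graph, so that $s\le2\Delta^j$. It follows that ignoring all crossings between these pairs lowers the crossing number by at most $2\Delta^{2j}|E(G)|$.

\smallskip
Section 2 contains the proof of Theorem 3. Theorem 1 and the Corollary are derived in Section 3, and Theorem 2 is proved in Section 4.

\section{Clearing an edge in the plane\\ ---Proof of Theorem 3}

We may work on the sphere instead of the plane.

\medskip
\noindent{\bf Lemma 2.1.} {\em Suppose that, in a drawing on the sphere, an edge $e=uv$ is crossed only by edges incident to $u$ or $v$. Then the graph can be redrawn so that $e$ has no crossings and no two edges cross more often than before.}

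\smallskip
\noindent{\bf Proof.} Apply a homeomorphism after which $u$ and $v$ are the poles, $e$ is the meridian of longitude $0$, and the edges incident to a pole follow distinct meridians near that pole. Choose $\varepsilon>0$ so small that the following points all have longitude in $(\varepsilon,2\pi-\varepsilon)$: the vertices other than the poles, and the interior points of the edges $f\ne e$ that do not cross $e$. Let $\varphi:\mathbb R\to(0,2\pi)$ be an increasing homeomorphism that is the identity on $[\varepsilon,2\pi-\varepsilon]$.

For each edge $f\ne e$, the set $f\setminus\{u,v\}$ is an interval. Hence the longitude has a continuous real-valued branch $\theta_f$ on it, unique up to adding a multiple of $2\pi$. We choose this branch as follows.

If $f$ does not cross $e$, let $\theta_f$ take its values in $(\varepsilon,2\pi-\varepsilon)$. If $f$ crosses $e$, then by assumption $f$ has at most one endpoint that is not a pole. If there is such an endpoint, let the value of $\theta_f$ there lie in $(\varepsilon,2\pi-\varepsilon)$. If there is none, take any branch.

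Now move every point $x\in f\setminus\{u,v\}$, keeping its latitude, to longitude $\varphi(\theta_f(x))$. Call the resulting arc $f'$, and leave $e$ unchanged. An endpoint of $f$ that is not a pole stays fixed. Since latitudes are preserved, an end of $f$ at a pole still converges to that pole. So $f'$ has the same endpoints as $f$. Its interior avoids $e$, because $\varphi$ takes values in $(0,2\pi)$.

As $\varphi$ is injective, points $x\in f$ and $y\in g$ different from the poles have the same image if and only if $x=y$ and $\theta_f(x)=\theta_g(y)$. It follows that each $f'$ is a simple arc and that every common interior point of $f'$ and $g'$ comes from a crossing of $f$ and $g$. Near such a crossing both edges are moved by the same local homeomorphism, so it remains a proper crossing. No triple points arise.

Finally, a point can be moved to a vertex other than the poles only if it was already there, since $\varphi(\theta)\in(\varepsilon,2\pi-\varepsilon)$ implies $\varphi(\theta)=\theta$. Thus we have obtained a drawing with the required properties. $\Box$

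\medskip
\noindent{\bf Proof of Theorem 3.} Apply Lemma 2.1 in turn to the edges that cross only adjacent edges in $D$. No step increases the number of crossings of any pair. Hence the edges already treated stay free of crossings, and those not yet treated still satisfy the hypothesis of the lemma. $\Box$

\section{Proof of Theorem 1---using Theorems 2 and 3}

For (i), let $D$ be a drawing on $S$ with $\crn_-^S(G)$ independent crossings, and let $F$ be the set of all adjacent pairs. Then $c(D,F)=\crn_-^S(G)$ and $i(F)=0$. A triple with exactly two adjacent pairs consists of two independent edges and a third edge adjacent to both. This is the same as a path with three edges on four distinct vertices. So $t(F)=p(G)$, and Theorem 2 gives (i).

For (ii), apply Theorem 3 to the given drawing. In the new drawing $D'$ there are at most $k$ independent crossings, and the edges outside $H$ have no crossings at all. Let $F$ be the set of adjacent pairs of edges of $H$. Then
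$$c(D',F)\le k,\qquad i(F)=0,\qquad t(F)=p(H),$$
and Theorem 2 yields $\crn(G)\le k+\frac13p(H)$. The graph $H$ has at most $2k$ edges, so $p(H)\le2k(\Delta-1)^2$ by the first inequality in (\ref{paths}). Taking $k=\crn_-(G)$ gives the last assertion. $\Box$

\medskip
\noindent{\bf Proof of the Corollary.} By Theorem 1 and (\ref{paths}),
$$0\le\crn(G)-\crn_-(G)\le n\Delta^3/6.$$
It is therefore enough to show that $\crn(G)/(n\Delta^3)\to\infty$.

Pach, Shahrokhi and Szegedy~\cite{PSS96} proved that every simple graph satisfies
$$b(G)^2=O\Bigl(\crn(G)+\sum_vd(v)^2\Bigr).$$
In case (a) we have $\sum_vd(v)^2\le n\Delta^2=o(b(G)^2)$. Hence $\crn(G)=\Omega(b(G)^2)$, which suffices.

Pach, Spencer and T\'oth~\cite{PST00} proved that a graph of girth at least $5$ with $n$ vertices and $m\ge4n$ edges has crossing number $\Omega(m^4/n^3)$. In case (b) this gives $\crn(G)=\Omega(n\Delta^4)$. $\Box$

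\section{Shortcuts and averaging\\ ---Proof of Theorem 2}

Put
$$\Phi(D,F)=c(D,F)+i(F)+\tfrac13t(F).$$
We prove $\crn^S(G)\le\Phi(D,F)$ by induction on $|F|$. If $F$ is empty, then $\Phi(D,F)$ is the number of crossings in $D$, and there is nothing to prove.

Suppose that $F$ is not empty. For each edge $e$, let $F_e$ be obtained from $F$ by deleting all pairs that contain $e$. We shall define a drawing $D_e$, equal to $D$ when $e$ has no partner, such that
\begin{equation}\label{goal}
\sum_{e\in E(G)}\bigl(\Phi(D_e,F_e)-\Phi(D,F)\bigr)\le0.
\end{equation}
The edges without a partner contribute $0$ to this sum. Hence some edge $e$ that has a partner satisfies $\Phi(D_e,F_e)\le\Phi(D,F)$. Since $|F_e|<|F|$, the induction hypothesis then completes the proof.

We use the following notation, which always refers to the original drawing $D$. If $a$ and $b$ are points of an edge $f$, then $f[a,b]$ is the part of $f$ between them. If $\alpha$ is part of an edge and $g$ is another edge, then $x(\alpha,g)$ is the number of crossings of $\alpha$ with $g$. A {\em common point} of two edges is a crossing or a common endpoint.

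\medskip
\noindent{\bf Definition of $D_e$.} Let $e=uv$. Choose a thin closed disk $N$ around $e$ that has $u$ and $v$ on its boundary and the rest of $e$ in its interior. We can choose it so that it contains no further vertex, and so that the other edges meet $N\setminus\{u,v\}$ only in pairwise disjoint short arcs, one through each crossing on $e$. Identify $N$ with a round disk in such a way that $e$ is the horizontal diameter and the short arcs are vertical chords.

Let $f$ be a partner of $e$ that has at least two common points with $e$. Let $a$ and $b$ be the first and the last of these points along $f$, and let $a'$ and $b'$ be the first and the last point of $f$ in $N$. Then $a'$ is either the vertex $a\in\{u,v\}$ or an end of the vertical chord through $a$, and similarly for $b'$. Replace $f[a',b']$ by the straight chord $a'b'$. The new edge is a simple arc, because the two retained parts of $f$ meet $N$ only in $a'$ and $b'$.

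Do this for all such partners simultaneously, and leave all other edges unchanged, including $e$. A new chord coincides with $e$ if $f$ is parallel to $e$. We replace such chords by noncrossing arcs very close to $e$, and we remove triple points by a small perturbation. This can be done so that two chords cross once if their ends alternate on the boundary of $N$, and do not cross otherwise. The result is $D_e$.

For partners $e,f$ and any third edge $g$, define
$$\delta(e,f;g)=x(e[a,b],g)-x(f[a,b],g),$$
with $a$ and $b$ as above. If $e$ and $f$ have fewer than two common points, put $\delta(e,f;g)=0$.

\medskip
\noindent{\bf Claim 4.1.} {\em Let $f$ be a partner of $e$.

(i) In $D_e$, the edges $e$ and $f$ cross at most once. If they are adjacent, they do not cross.

(ii) If $g$ is another partner of $e$, then $f$ and $g$ cross at most $x(f,g)+1$ times in $D_e$.

(iii) If $g\ne e$ is not a partner of $e$, then $f$ and $g$ cross $x(f,g)+\delta(e,f;g)$ times in $D_e$.}

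\smallskip
\noindent{\bf Proof.} In $D_e$, every partner of $e$ meets the interior of $N$ in at most one chord. Outside $N$, it is contained in its old drawing. This proves (ii) and the first statement of (i).

Suppose that $f$ is adjacent to $e$. If the common endpoint is their only common point, then they do not cross. Otherwise this endpoint is $a$ or $b$, so the new chord of $f$ ends at $u$ or $v$ and does not cross $e$. This proves (i).

In (iii), the edge $g$ is unchanged, and we may assume that $f$ is redrawn. The crossings of $g$ with $f[a,b]$ disappear, and its other crossings with $f$ remain. The new chord of $f$ crosses a vertical chord of $g$ exactly when that chord meets $e$ between $a$ and $b$. This gives $x(e[a,b],g)$ new crossings. $\Box$

\medskip
The next claim is the cancellation on which the proof rests.

\medskip
\noindent{\bf Claim 4.2.} {\em For any partners $e,f$ and any third edge $g$,}
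$$\delta(e,f;g)+\delta(f,e;g)\le0.$$

\noindent{\bf Proof.} If $e$ and $f$ have fewer than two common points, both terms are $0$. Otherwise let $a,b$ be their first and last common points along $f$, and let $r,s$ be their first and last common points along $e$. All common points lie on both $e[r,s]$ and $f[a,b]$. Therefore
$$e[a,b]\subseteq e[r,s]\qquad\mbox{and}\qquad f[r,s]\subseteq f[a,b].$$
The sum in question equals
$$\bigl(x(e[a,b],g)-x(e[r,s],g)\bigr)+\bigl(x(f[r,s],g)-x(f[a,b],g)\bigr),$$
and neither bracket is positive. $\Box$

\medskip
\noindent{\bf Claim 4.3.} $\displaystyle\ \sum_{e\in E(G)}\bigl(c(D_e,F_e)-c(D,F)\bigr)\le2i(F)+t(F).$

\smallskip
\noindent{\bf Proof.} Fix $e$, and consider a pair of edges that does not belong to $F_e$. If neither of its members is a partner of $e$, then neither is redrawn and the pair is not in $F$. Such a pair contributes equally to $c(D_e,F_e)$ and to $c(D,F)$. The remaining pairs are of three types.

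\smallskip
{\sc Type 1.} {\em The pair is $\{e,f\}$, where $f$ is a partner of $e$.} It contributes nothing to $c(D,F)$. By Claim 4.1(i), it contributes at most $1$ to $c(D_e,F_e)$, and $0$ if $e$ and $f$ are adjacent. When we sum over $e$, every free pair occurs twice. The total is at most $2i(F)$.

\smallskip
{\sc Type 2.} {\em The pair is $\{f,g\}\notin F$, where both $f$ and $g$ are partners of $e$.} By Claim 4.1(ii), its contribution grows by at most $1$. The triple $\{e,f,g\}$ contains exactly two free pairs, and it determines $e$ as their common member. Summed over $e$, the total is at most $t(F)$.

\smallskip
{\sc Type 3.} {\em The pair is $\{f,g\}\notin F$, where $f$ is a partner of $e$, and $g\ne e$ is not.} By Claim 4.1(iii), its contribution changes by $\delta(e,f;g)$. Summed over $e$, these terms run over all ordered triples $(e,f,g)$ of distinct edges with
$$\{e,f\}\in F,\qquad\{e,g\}\notin F,\qquad\{f,g\}\notin F.$$
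This condition is symmetric in $e$ and $f$. So the terms can be matched in pairs $\delta(e,f;g)+\delta(f,e;g)$, and by Claim 4.2 their total is at most $0$.

\smallskip
Adding the three totals proves the claim. $\Box$

\medskip
It remains to account for the other two terms of $\Phi$. A free pair is deleted in $F_e$ for exactly two choices of $e$. Hence
\begin{equation}\label{two}
\sum_{e\in E(G)}\bigl(i(F_e)-i(F)\bigr)=-2i(F).
\end{equation}
A triple that contains $e$ has at most one pair in $F_e$, while a triple that avoids $e$ has the same pairs in $F_e$ as in $F$. So the triples counted by $t(F_e)$ are exactly those counted by $t(F)$ that avoid $e$, and
\begin{equation}\label{three}
\sum_{e\in E(G)}\bigl(t(F_e)-t(F)\bigr)=-3t(F).
\end{equation}
By Claim 4.3, (\ref{two}) and (\ref{three}), the left-hand side of (\ref{goal}) is at most
$$2i(F)+t(F)-2i(F)-\tfrac13\cdot3t(F)=0.$$
This proves (\ref{goal}), and with it Theorem 2. $\Box$

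\begin{thebibliography}{99}

\bibitem{FPS} R. Fulek, M. J. Pelsmajer, and M. Schaefer, Strong Hanani--Tutte for the torus, arXiv:2009.01683.

\bibitem{FPSS12} R. Fulek, M. J. Pelsmajer, M. Schaefer, and D. \v Stefankovi\v c, Adjacent crossings do matter, {\em J. Graph Algorithms Appl.} {\bf 16} (2012), 759--782.

\bibitem{Ka92} O. Kakimizu, Finding disjoint incompressible spanning surfaces for a link, {\em Hiroshima Math. J.} {\bf 22} (1992), 225--236.

\bibitem{PSS96} J. Pach, F. Shahrokhi, and M. Szegedy, Applications of the crossing number, {\em Algorithmica} {\bf 16} (1996), 111--117.

\bibitem{PST00} J. Pach, J. Spencer, and G. T\'oth, New bounds on crossing numbers, {\em Discrete Comput. Geom.} {\bf 24} (2000), 623--644.

\bibitem{PT00} J. Pach and G. T\'oth, Thirteen problems on crossing numbers, {\em Geombinatorics} {\bf 9} (2000), 194--207.

\bibitem{PT00b} J. Pach and G. T\'oth, Which crossing number is it anyway?, {\em J. Combin. Theory Ser. B} {\bf 80} (2000), 225--246.

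\bibitem{PT18} J. Pach and G. T\'oth, A crossing lemma for multigraphs, {\em Discrete Comput. Geom.} {\bf 63} (2020), 918--933.

\bibitem{PSS07} M. J. Pelsmajer, M. Schaefer, and D. \v Stefankovi\v c, Removing even crossings, {\em J. Combin. Theory Ser. B} {\bf 97} (2007), 489--500.

\bibitem{PSS10} M. J. Pelsmajer, M. Schaefer, and D. \v Stefankovi\v c, Removing independently even crossings, {\em SIAM J. Discrete Math.} {\bf 24} (2010), 379--393.

\bibitem{Sch} M. Schaefer, The graph crossing number and its variants: a survey, {\em Electron. J. Combin.}, Dynamic Survey DS21.

\bibitem{SS26} M. Schaefer and D. \v Stefankovi\v c, Crossing numbers of complete graphs: the independent odd crossing number, arXiv:2611.21516.

\bibitem{Sz04} L. A. Sz\'ekely, A successful concept for measuring non-planarity of graphs: the crossing number, {\em Discrete Math.} {\bf 276} (2004), 331--352.

\bibitem{Tu70} W. T. Tutte, Toward a theory of crossing numbers, {\em J. Combin. Theory} {\bf 8} (1970), 45--53.

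\end{thebibliography}

\end{document}
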